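\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\code}[1]{\texttt{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{\bf Estimating the Accuracy of Any Community Detection Algorithm via Network Cross-Validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network cross-validation scores a community detection algorithm by how well it predicts held-out edges. Users usually want to know something else: how well its output agrees with the true communities. We show that this can be estimated from one network, without any true labels. Our procedure, \code{NETCAP} (\textbf{NET}work \textbf{C}ross-validation of \textbf{A}ccuracy by \textbf{P}robing), consistently estimates the confusion matrix of the partition that an arbitrary algorithm returns on the full network, up to merging communities that the algorithm treats identically. The guarantee holds in every stochastic blockmodel of bounded expected degree, with unknown parameters. It needs no rank, signal strength or stability condition, and the number of reruns needed for a given precision does not grow with the network. Degree correction is allowed when the communities have equal expected degrees. With at most $q$ communities, the rate is $n^{-\Theta(1/q)}$, and this order of the exponent is optimal. As consequences, algorithms can be tuned as well as by an oracle who knows the labels, and a single procedure consistently selects the number of communities whenever any algorithm of a given polynomial running time tells them apart better than chance.
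\end{abstract}

\section{Introduction}\label{sec:intro}
Community detection is a standard step in the analysis of social, biological and technological networks. Its basic models are the stochastic blockmodel (SBM, \citealp{holland}) and the degree corrected blockmodel (DCBM, \citealp{karrer}), which are fitted by spectral, likelihood and message passing methods, among many others. On a sparse network these methods return different partitions, and each misclassifies a positive fraction of the nodes. The user would like to know how accurate each partition is, which one to keep, and how many communities there are. The true labels are unobserved, and node metadata are not a reliable substitute for them \citep{peel}.

The general tool for such choices is cross-validation. \code{NCV} \citep{chenlei}, \code{ECV} \citep{li}, \code{NETCROP} \citep{netcrop} and fission cross-validation \citep{wang} split the network in different ways, and all score a candidate by its loss in predicting held-out edges. Their guarantees rule out underestimation of the number of communities or of the rank. Overestimation can be ruled out by adding a penalty \citep{yang}. \citet{netcrop} also use the prediction loss to tune regularized spectral clustering \citep{qin}, and compare the outcome, in simulations, with the tuning parameter that maximizes clustering accuracy.

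There is a gap between these two criteria. A partition that isolates a few hubs can predict edges better than one that finds two large communities. Even with two symmetric communities, the agreement of fitted labels across held-out edges measures only the product of the unknown signal strength and the squared overlap with the truth. If the degrees diverge and the communities are well separated, accuracy can be measured against a consistent spectral estimate \citep{leirinaldo}. At bounded degree no consistent estimate of the labels exists. One could use the posterior distribution instead, and efficient Bayes optimal algorithms are known for two symmetric communities \citep{mns16,yu} and for some models with strong signal \citep{chin}. In general, however, posterior computation is conjectured to be intractable even when the parameters are known \citep{decelle}.

In this paper we develop a cross-validation procedure, \code{NETCAP}, whose target is the accuracy itself. It holds out a few nodes and labels the others. The labels of the neighbours of a held-out node then follow a Poisson mixture, whose components are the true communities. Fitting this mixture gives calibrated membership probabilities for the held-out nodes. These cannot simply be used as ground truth, because the algorithm under evaluation may know more than they do. \code{NETCAP} therefore builds the labeling from the algorithm itself, by rewiring one node at random and recording how the algorithm responds. After enough such probes, the algorithm's output carries almost no information about a held-out node beyond its membership probabilities.

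We prove the following results for networks of bounded expected degree.
\begin{enumerate}
\item \code{NETCAP} estimates the confusion matrix of the actual output of any algorithm, uniformly over algorithms and model parameters (Theorem~\ref{thm:main}). The exponent in its rate is optimal up to an absolute constant (Theorem~\ref{thm:lower}).
\item The resulting estimate of the number of communities does not overestimate, with probability tending to one. It is consistent as soon as the algorithm's labels have different distributions in different communities (Theorem~\ref{thm:K}).
\item Selection by \code{NETCAP} matches an oracle who sees the true labels (Theorem~\ref{thm:tune}). Consequently one algorithm, which is not told the parameters, matches all algorithms of a given polynomial running time (Theorem~\ref{thm:univ}).
\end{enumerate}
For comparison, the non-backtracking and Bethe--Hessian spectra \citep{blm,dong} count the eigenvalues of the model that exceed the Kesten--Stigum threshold. That count is the number of communities only if the connectivity matrix has full rank and all its eigenvalues are large enough. We need neither condition. To our knowledge, no earlier method estimates the accuracy of an arbitrary algorithm in a general sparse blockmodel.

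Several ingredients have precedents. Estimating error rates without ground truth from conditionally independent views goes back to \citet{dawid} and \citet{hui}; see also \citet{steinhardt}. Those works assume the conditional independence, whereas we have to create it. Deleting a neighbourhood before running a black-box algorithm is a device of \citet{mns16}. Our refinement argument is of the energy increment type used for weak regularity \citep{frieze} and multicalibration \citep{hebert}, and the probes resemble the random neighbourhoods used to regularize hypergraphs \citep{ishigami}. The mixture step follows the method of moments of \citet{rabani}, \citet{wuyang} and \citet{doss}.

Section~\ref{sec:method} describes \code{NETCAP}, and Section~\ref{sec:use} applies it to model selection and parameter tuning. Section~\ref{sec:theory} states the theoretical results, and Section~\ref{sec:disc} discusses their limits. The mixture algorithm and all proofs are in the Appendix.

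\section{Methodology}\label{sec:method}
We begin with notation. Networks are simple graphs on $[n]=\{1,\dots,n\}$. The observed network is $A$, and node $i$ has true community $g_i\in[K]$. The user supplies an upper bound $q$ on $K$, a bound $\omega\ge2$ on the model parameters, and an indicator $\delta$, equal to $0$ for the SBM and $1$ for the DCBM (see Assumption~\ref{ass}). Constants hidden in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $q$ and $\omega$.

For a vector or matrix, $|\cdot|_1$ is the sum of the absolute entries, and $\|\cdot\|_F$ is the Euclidean norm of the entries. The standard basis vectors are $e_1,e_2,\dots$. For functions on $[n]$ we put $\langle x,y\rangle=n^{-1}\sum_jx(j)y(j)$, and $\|x\|_1,\|x\|_2$ are the norms with this normalization. A \emph{labeling} $Z$ is a map from $[n]$ to a finite set, and its \emph{cells} are its level sets. The function $x^Z$ is obtained by averaging $x$ over each cell. For $x\ge0$, $\Po(x)$ is the law of the random multiset in which the nodes $j$ have independent Poisson multiplicities with means $x(j)/n$.

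For a network $G$ and a set $S$ of nodes, $G-S$ is obtained by deleting all edges that touch $S$; the nodes themselves are kept. For a multiset $\Xi$, the network $G[u\to\Xi]$ is obtained from $G-\{u\}$ by joining $u$ to every other node that occurs in $\Xi$.

An \emph{algorithm} $f$ is any map, possibly randomized, from networks to $[J]^n$. Different runs use independent randomness. Its output on the full network is $\hat g=f(A)$, with confusion matrix
\[
C_{ka}=n^{-1}\,\#\{i: g_i=k,\ \hat g_i=a\},\qquad k\in[K],\ a\in[J].
\]
For a nonnegative matrix $C$ with total sum one, let $C_{k+}$ be the $k$th row sum and $c_k$ the $k$th row divided by $C_{k+}$. Let $\mu_C$ be the probability measure with mass $C_{k+}$ at $c_k$, ignoring zero rows. We compare such matrices by
\[
\dist(C,C')=W(\mu_C,\mu_{C'}),
\]
where $W$ is the Wasserstein-1 distance for the metric $|\cdot|_1$. Thus $\dist(C,C')=0$ exactly when the matrices agree after reordering rows and merging proportional rows.

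\subsection{\code{NETCAP} for Cross-Validation}
Fix a resolution $\eps\in[n^{-1/(22q)},1/2]$, and put
\begin{equation}\label{eq:par}
T=\lceil 1/\eps\rceil,\qquad b=\lceil\eps^{-10q}\rceil,\qquad\text{so that}\quad b/\sqrt n\le2\eps .
\end{equation}
A \emph{block} $S$ is a uniformly random ordered list of $3b$ distinct nodes. Its thirds are $S_0,S_1,S_2$, and $u,v$ denote the first two nodes of $S_0$. All blocks are drawn independently from $[n]$.

Given $G$, a block $S$ and a labeling $Z$, let $N_i(z)$ be the number of neighbours $j\notin S$ of $i\in S$ with $Z(j)=z$. Write $p_\lambda$ for the probability mass function of independent Poisson variables with mean vector $\lambda$. The subroutine \code{Fit}$(G,S,Z)$ of Appendix~\ref{app:alg} fits a mixture $\sum_{r=1}^q\hat\pi_rp_{\hat\lambda_r}$ to the vectors $N_i$, $i\in S_1\cup S_2$.

\code{NETCAP} has three steps: \emph{merging}, \emph{probing} and \emph{testing}. The first two alternate, and recursively define random labelings $Y_t(G)$ and $Z_t(G)$ for every network $G$.

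\begin{algorithm}[\code{NETCAP}]\label{alg:main}
Let $Z_0(G)$ be the constant labeling.

\smallskip\noindent\textbf{Merging: computing $Y_t(G)$.}
\begin{enumerate}
\item Draw a block $S$, compute $Z=Z_{t-1}(G-S)$, and run \code{Fit}$(G,S,Z)$.
\item Let $\hat m(z)$ be the frequency of label $z$ among $b$ independent uniform nodes.
\item Let $\hat w_r(z)$ be $\min\{\hat\lambda_r(z)/\hat m(z),\omega^2\}$ rounded down to a multiple of $\eps$, or $0$ if $\hat m(z)=0$. Give node $j$ the label $(\hat w_1(Z(j)),\dots,\hat w_q(Z(j)))$.
\end{enumerate}
\textbf{Probing: computing $Z_t(G)$.}
\begin{enumerate}
\item Draw a block $S$, compute $Y=Y_t(G-S)$, and draw $\Xi\sim\Po(1)$.
\item For each node $j$, let $h(j)=1$ if a run of $f$ on $G[u\to\Xi+j]$ gives $u$ and $v$ the same label, and $h(j)=0$ otherwise. Give node $j$ the label $(Y(j),h(j))$.
\end{enumerate}
\textbf{Testing: computing the output.}
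\begin{enumerate}
\item Draw $\tau$ uniformly from $[T]$ and a block $S$. Compute $Y=Y_\tau(A-S)$ and run \code{Fit}$(A,S,Y)$.
\item Return the $q\times J$ matrix
\[
\hat C_{ra}=\frac1b\sum_{i\in S_0}\hat\beta_r(N_i)\,\I\{\hat g_i=a\},\qquad
\hat\beta_r(N)=\frac{\hat\pi_rp_{\hat\lambda_r}(N)}{\sum_s\hat\pi_sp_{\hat\lambda_s}(N)},
\]
where $\hat\beta=\hat\pi$ if the denominator vanishes.
\end{enumerate}
\end{algorithm}

\subsection{Remarks on the Design of \code{NETCAP}}
A probe records how $f$ reacts when $j$ becomes a neighbour of $u$. It thereby extracts knowledge that $f$ has about $j$, whether or not that knowledge shows in the label of $j$. Merging discards distinctions that do not help to predict the edges of held-out nodes. It keeps the number of possible labels at most
\begin{equation}\label{eq:L}
L=2(\omega^2/\eps+1)^q\lesssim\eps^{-q}.
\end{equation}
The blocks are much smaller than $\sqrt n$, so deleting one hardly changes the distribution of the network. This fact replaces a stability assumption. The output of $f$ may change completely when a single edge is changed.

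\subsection{Computation Complexity}\label{sec:comp}
The labelings need only be evaluated at the neighbours of block nodes and at the nodes sampled for $\hat m$. There are $O(Tb)$ such nodes in expectation, and each needs at most $T$ probe values, which are computed once and stored. Hence \code{NETCAP} runs $f$ an expected $O(T^2b)=O(\eps^{-12q})$ times, whatever the size of the network. Apart from preparing the inputs to these runs, the remaining work is polynomial in $1/\eps$ for fixed $q$, $\omega$ and $J$.

\section{\code{NETCAP} for Model Selection and Parameter Tuning}\label{sec:use}
\subsection{Selecting the Number of Communities}
Consider all ways of grouping the nonzero rows of $\hat C$ and adding the rows within each group. Among the resulting matrices within distance $\eps^{1/8}$ of $\hat C$, let $\tilde C$ be one with the fewest rows. Its number of rows is our estimate $\hat K$.

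\subsection{Tuning for Clustering Accuracy}\label{sec:tune}
Let $f_1,\dots,f_M$ be candidate algorithms, such as regularized spectral clustering on a grid of tuning parameters, with confusion matrices $C^{(1)},\dots,C^{(M)}$. We consider two scores. With $H$ the Shannon entropy, the mutual information between the fitted and true labels is
\[
\MI(C)=H\Big(\int c\,d\mu_C(c)\Big)-\int H(c)\,d\mu_C(c).
\]
To tune for it, run \code{NETCAP} on each candidate and maximize $\MI(\hat C^{(j)})$.

The accuracy $\Acc(C)$ is the largest sum of entries of $C$ with at most one entry from each row and each column. It is one minus the misclassification rate. Since it depends on the sizes of communities that a candidate fails to distinguish, we use a pilot algorithm $f_0$, which may be one of the candidates. Run \code{NETCAP} on the algorithm that returns the pair of labels $(f_j,f_0)$, sum the matrix $\tilde C$ over the second label, and maximize the accuracy of the result over $j$.

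\section{Theoretical Results}\label{sec:theory}
All results are proved under the following model, whose parameters may depend on $n$.

\begin{assumption}[Sparse blockmodel]\label{ass}
The communities $g_i$ are i.i.d.\ with law $\pi$ on $[K]$, where $K\le q$ and all $\pi_k>0$. The degree parameters $\psi_i\in[0,\omega]$ are i.i.d.\ with mean one, independent of $g$. Given $(g,\psi)$, the edges are independent with probabilities $\psi_i\psi_jB_{g_ig_j}/n$, where $B\in[0,\omega]^{K\times K}$ is symmetric and $n\ge2\omega^3$. One of the following holds.
\begin{itemize}
\item SBM $(\delta=0)$: $\psi_i\equiv1$.
\item DCBM $(\delta=1)$: all entries of $B\pi$ are equal to some $d\ge1/\omega$.
\end{itemize}
\end{assumption}

In the SBM, $B$ may be singular, have zero entries, or lie at a phase transition. The DCBM condition is a usual one at bounded degree \citep{gulikers}. Some restriction is needed there, since otherwise differences in degree could be attributed either to $\psi$ or to the communities.

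\subsection{Theory for the Confusion Matrix}
The argument has two parts. A probe cannot keep improving the labeling, because the error in approximating the rows $j\mapsto B_{kg_j}\psi_j$ by their cell averages is bounded. Next, if one more probe would not improve the labeling, an interpolation argument shows that $f$ behaves almost as if the neighbours of a held-out node had been redrawn uniformly within their cells. Its output then says almost nothing about $g_i$ beyond what $N_i$ says.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every algorithm $f$ with $J$ labels and every $\eps\in[n^{-1/(22q)},1/2]$,
\[
\E\,\dist(\hat C,C)\lesssim\sqrt J\,\eps^{1/4}.
\]
In particular, the smallest allowed $\eps$ gives the rate $\sqrt J\,n^{-1/(88q)}$.
\end{theorem}

The target is the random confusion matrix of the one run of $f$ on the full network. It is neither an average over networks nor the confusion matrix of a fit to training data. The exponent must deteriorate with $q$, as it does for finite mixtures \citep{heinrich,wuyang}.

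\begin{theorem}\label{thm:lower}
Let $q\ge3$, and let $f$ label each node by whether it is isolated. For all large $n$ and every estimator $\check C$, there is an SBM satisfying Assumption~\ref{ass} under which $\E\,\dist(\check C,C)\gtrsim n^{-1/(4q-6)}$.
\end{theorem}

\subsection{Theory for the Number of Communities}
Put $\alpha=\min_kC_{k+}$ and $\Delta=\min_{k\ne l}|c_k-c_l|_1$, with $\Delta=2$ if $K=1$ or $\alpha=0$.

\begin{theorem}\label{thm:K}
In the setting of Theorem~\ref{thm:main}, the following hold with probability $1-O(\sqrt J\eps^{1/8})$.
\begin{enumerate}
\item[(a)] $\hat K\le K$.
\item[(b)] If $\alpha\Delta>3\eps^{1/8}$, then $\hat K=K$ and, after reordering rows, $|\tilde C-C|_1\le9\eps^{1/8}/\Delta$.
\end{enumerate}
\end{theorem}

Call $f$ \emph{separating} if $\alpha\Delta$ exceeds some positive constant with probability tending to one. For two communities this is weak recovery. A separating algorithm may use fewer than $K$ labels and may be barely better than chance. For example, in a fixed SBM whose expected degrees $(B\pi)_k$ are distinct, the algorithm of Theorem~\ref{thm:lower} is separating. For any separating $f$ with fixed $J$, letting $\eps\to0$ gives consistent estimates of $K$, the community sizes and the misclassification rate.

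Separation cannot simply be dropped from (b). Below the Kesten--Stigum threshold, the symmetric two-community SBM is contiguous to a one-community model \citep{mns15}. The constant labeling has limiting accuracy $1/2$ in the first model and accuracy $1$ in the second. This is also why $\dist$ must identify proportional rows.

\subsection{Theory for Parameter Tuning}
\begin{theorem}\label{thm:tune}
Under Assumption~\ref{ass}, let $J$ be fixed and $M\eps^{1/8}\to0$. The first rule of Section~\ref{sec:tune} selects an index $\hat\jmath$ with
\[
\max_{j\le M}\MI(C^{(j)})-\MI(C^{(\hat\jmath)})\to0\quad\text{in probability}.
\]
If the pilot is separating, the second rule satisfies the same statement with $\Acc$ in place of $\MI$.
\end{theorem}

Because nothing is assumed about the candidates, they can be taken to be all short programs, as in the universal search of \citet{levin}.

\begin{theorem}\label{thm:univ}
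Fix a rational $a\ge1$, and $q,\omega,\delta,J$. There is one algorithm, with expected running time at most $n^{a+o(1)}$, that returns a labeling with confusion matrix $C^*$ and an integer $K^*$ such that the following hold along every sequence of models satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] For every program with $J$ labels, running time at most $n^a$ and confusion matrix $C$, we have $\E\,\MI(C^*)\ge\E\,\MI(C)-o(1)$.
\item[(b)] $P(K^*>K)\to0$. If some such program is separating, then $P(K^*=K)\to1$.
\end{enumerate}
\end{theorem}

The competing program may have been written for the true model, with $K$ and approximations of $\pi$ and $B$ built in. In this sense, not knowing the model costs asymptotically no information and at most a factor $n^{o(1)}$ in time. The theorem holds whether or not efficient algorithms can cross the Kesten--Stigum threshold.

\section{Discussion}\label{sec:disc}
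We have shown that a single sparse network suffices to measure how well an arbitrary algorithm has recovered its communities. Network cross-validation can therefore be aimed directly at clustering accuracy, and it gives two-sided selection of the number of communities at bounded degree.

The results are theoretical, and we report no experiments. The block sizes in \eqref{eq:par} protect against all algorithms and are far too large for practical use. The constants in the exponents of Theorems~\ref{thm:main} and~\ref{thm:lower} do not match. We assume that the algorithm sees only the network, and we do not select between the SBM and the DCBM. Extensions to node covariates, to weak signals at diverging degree, and to continuous latent positions are natural next questions.

\appendix
\section*{Appendix}
Appendix~\ref{app:alg} gives the mixture algorithm, and Appendix~\ref{app:proofs} gives the proofs.

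\section{Relevant Algorithms}\label{app:alg}
For a count vector $N$, list its labels with multiplicity as $z_1,\dots,z_{|N|_1}$. Put
\[
U_r(N)=\sum e_{z_{i_1}}\otimes\dots\otimes e_{z_{i_r}},
\]
where the sum is over ordered tuples of distinct indices. For $I\in\{S_1,S_2\}$, let $\bar U_r$ be the average of $U_r(N_i)$ over $i\in I$, and let $s_r$ be the sum of the entries of $\bar U_r$. Define $\hat M_r(I)=\bar U_r$ if $\delta=0$, and $\hat M_r(I)=s_1^r\bar U_r/s_r$ if $\delta=1$, with $0/0=0$. For a measure $\nu$, write $M_r(\nu)=\int\lambda^{\otimes r}d\nu(\lambda)$.

\begin{algorithm}[\code{Fit}]\label{alg:fit}\leavevmode
\begin{enumerate}
\item Let $V$ be spanned by eigenvectors for the $q$ largest eigenvalues of $\hat M_2(S_1)$, or be the whole space if there are fewer than $q$ labels. The \emph{grid} consists of the points $\lambda\in V$ with $|\lambda|_1\le3\omega$ whose coordinates in a fixed orthonormal basis of $V$ are multiples of $1/b$.
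\item Normalize all nonzero differences of grid points to unit $|\cdot|_1$ norm, and choose a maximal $1/4$-separated subset in that norm. Let the rows of $\Theta$ be the sign vectors of its elements.
\item Among probability measures on at most $q$ grid points, with weights that are multiples of $1/b$, let $\nu^*$ minimize
$\max_{r\le2q}\|\Theta^{\otimes r}(M_r(\nu^*)-\hat M_r(S_2))\|_F$.
\item Replace each atom by its coordinatewise positive part. Return the resulting measure $\hat\nu$, with atoms $\hat\lambda_r$ and weights $\hat\pi_r$, $r\in[q]$, padding with zeros if necessary.
\end{enumerate}
\end{algorithm}

\section{Proofs of Theoretical Results}\label{app:proofs}
\subsection{Proof of Theorem~\ref{thm:main}}
Since $\dist\le2$, we may assume that $\eps$ is smaller than any given constant depending on $q$ and $\omega$. Then $n$ is large. Define
\[
w_k(j)=B_{kg_j}\psi_j\in[0,\omega^2],\qquad \En(Z)=\sum_k\pi_k\|w_k-w_k^Z\|_2^2\in[0,\omega^4].
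\]
If $Z$ refines $Y$, then by orthogonality
\begin{equation}\label{eq:pyth}
\En(Y)-\En(Z)=\sum_k\pi_k\|w_k^Z-w_k^Y\|_2^2 .
\end{equation}

\paragraph{Holding out a block.}
\begin{lemma}\label{lem:tv}
For a block $S$, the total variation distance between the laws of $(g,\psi,A)$ and $(g,\psi,A-S)$ is $O(\eps)$.
\end{lemma}
\begin{proof}
Condition on $(g,\psi)$, and let $P_{ij}\le\omega^3/n$ be the edge probabilities. Let $X_i$ indicate that $i$ is isolated, and put $a_i=\E X_i\ge e^{-2\omega^3}$. The law of $A-\{i\}$ is that of $A$ given $X_i=1$. For uniform $i$, its density with respect to the law of $A$ is therefore $n^{-1}\sum_iX_i/a_i$. For $i\ne j$ we have $\E X_iX_j/(a_ia_j)=1/(1-P_{ij})=1+O(1/n)$. So the density has variance $O(1/n)$, and isolating one uniform node changes the law by $O(n^{-1/2})$.

Markov kernels contract total variation, so isolating $3b$ independent uniform nodes changes the law by $O(b/\sqrt n)$. These nodes are distinct except with probability $O(b^2/n)$. Now use \eqref{eq:par}.
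\end{proof}

Let $S$ be a block, and let $Z$ be a labeling with at most $L$ possible labels, computed from $A-S$ and independent randomness. Let $\mathcal F$ be generated by $S$, $A-S$, $Z$ and $(g_j,\psi_j)_{j\notin S}$.

\begin{lemma}\label{lem:po}
There are $\mathcal F$-measurable functions $x_k:[n]\to[0,2\omega^2]$, vanishing on $S$, such that $\E\|x_k-w_k\|_1\lesssim n^{-1/2}$ and $\|x_k\|_1\le\omega$, with $\|x_k\|_1=d$ if $\delta=1$. There are also multisets $\Xi_i$, $i\in S$, with the following properties. Given $\mathcal F$, the triples $(g_i,\psi_i,\Xi_i)$ are i.i.d., $(g_i,\psi_i)$ has its original law, and $\Xi_i\sim\Po(\psi_ix_{g_i})$. Except with probability $O(\eps)$, each $\Xi_i$ is exactly the set of neighbours of $i$ in $A$.
\end{lemma}
\begin{proof}
Put $w_k'=w_k\I_{S^c}$, so that $\|w_k'-w_k\|_1\lesssim b/n\lesssim n^{-1/2}$. If $\delta=0$, take $x_k=w_k'$. If $\delta=1$, then $a_k=\|w_k'\|_1$ satisfies $\E|a_k-d|\lesssim n^{-1/2}$. Take $x_k=(d/a_k)w_k'$ if $a_k\ge d/2$, and otherwise take $x_k$ constant on $S^c$ with $\|x_k\|_1=d$. In both cases $\|x_k-w_k'\|_1\le3|a_k-d|$.

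The variables $(g_i,\psi_i)_{i\in S}$ are independent of $\mathcal F$. Given them and $\mathcal F$, the edges touching $S$ are independent with their original probabilities. An edge inside $S$ occurs with probability $O(b^2/n)$. A Bernoulli$(p)$ and a Poisson$(p')$ variable can be coupled to differ with probability at most $p^2+|p-p'|$. Summing over $i\in S$ and $j\notin S$ gives a failure probability $O(b/\sqrt n)$.
\end{proof}

In the \emph{Poisson version} of the experiment, $A$ is replaced by $A-S$ together with the edges from each $i\in S$ to $\Xi_i$, and $N_i$ counts the labels in $\Xi_i$ with multiplicity. Passing to this version changes the expectation of any $O(1)$-bounded quantity by $O(\eps)$. Put
\[
\lambda_k(z)=n^{-1}\sum_{j:Z(j)=z}x_k(j),
\]
and let $\nu$ have mass $\pi_k$ at $\lambda_k$. In the Poisson version, $N_i$ has law $p_{\psi_i\lambda_{g_i}}$ given $\mathcal F,g_i,\psi_i$. Hence
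\begin{equation}\label{eq:beta}
P(g_i=k\mid\mathcal F,N_i)=\beta_k(N_i),\qquad\beta_k(N)=\frac{\pi_kp_{\lambda_k}(N)}{\sum_l\pi_lp_{\lambda_l}(N)} .
\end{equation}
This also holds for $\delta=1$, because then
\begin{equation}\label{eq:psi}
p_{\psi\lambda_k}(N)=e^{(1-\psi)d}\psi^{|N|_1}p_{\lambda_k}(N),
\end{equation}
and the first two factors do not depend on $k$.

\paragraph{Fitting the mixture.}
We use Proposition 1 of \citet{wuyang}: if two probability measures on $[-1,1]$ have at most $q$ atoms each, and their first $2q-1$ moments differ by at most $\eta$, then their Wasserstein-1 distance is at most an absolute constant times $q\eta^{1/(2q-1)}$.

\begin{lemma}\label{lem:fit}
In the Poisson version, the output of \code{Fit}$(A,S,Z)$ satisfies $\E W(\hat\nu,\nu)\lesssim\eps$.
\end{lemma}
\begin{proof}
Condition on $\mathcal F$. For any fixed matrix $Q$ whose columns have Euclidean norm $O(1)$, we claim that
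\begin{equation}\label{eq:mom}
\E\|Q^{\otimes r}(\hat M_r(I)-M_r(\nu))\|_F\lesssim b^{-1/2},\qquad r\le2q .
\end{equation}
Indeed, $\E U_r(N_i)=(\E\psi_1^r)M_r(\nu)$. The norm $\|Q^{\otimes r}U_r(N_i)\|_F$ is at most a constant times the sum of the entries of $U_r(N_i)$, which has bounded second moment. This proves the claim for $\delta=0$. For $\delta=1$, put $X=Q^{\otimes r}\bar U_r$. Then $\|X/s_r\|_F\lesssim1$ and $\E s_r\ge d^r\gtrsim1$, so
\[
\|X/s_r-\E X/\E s_r\|_F\lesssim\|X-\E X\|_F+|s_r-\E s_r|.
\]
Also $d^r\E X/\E s_r=Q^{\otimes r}M_r(\nu)$ and $\E|s_1^r-d^r|\lesssim b^{-1/2}$. This gives \eqref{eq:mom}.

Let $\eta_1=\|\hat M_2(S_1)-M_2(\nu)\|_F$. The matrix $M_2(\nu)$ is positive semidefinite of rank at most $q$. By Weyl's inequality, the eigenvalues of $\hat M_2(S_1)$ on $V^\perp$ are at most $\eta_1$. So the compression of $M_2(\nu)$ to $V^\perp$ has norm at most $2\eta_1$ and trace at most $2q\eta_1$. This trace is the $\pi$-weighted mean squared Euclidean distance from $\lambda_k$ to $V$.

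Move each $\lambda_k$ to a $|\cdot|_1$-nearest point of $V$, which has norm at most $2\omega$. Round these points to the grid and the weights to multiples of $1/b$. The result is a feasible measure $\nu^\circ$ with
\[
\eta_2:=W(\nu,\nu^\circ)\lesssim\sqrt{L\eta_1}+\sqrt L/b,\qquad
\E\eta_2\lesssim\sqrt L\,b^{-1/4}\lesssim\eps^{2q},
\]
by \eqref{eq:par}, \eqref{eq:L} and \eqref{eq:mom}.

By a volume comparison in $V$, the matrix $\Theta$ has at most $9^q$ rows. Thus $\|\Theta x\|_F\lesssim|x|_1$ for all $x$. By maximality, $\|\Theta x\|_F\ge\frac34|x|_1$ whenever $x$ is a difference of grid points. Let $\eta_3$ be the criterion of step 3 evaluated at $\nu$. Since $\Theta$ is independent of the data from $S_2$, \eqref{eq:mom} gives $\E\eta_3\lesssim b^{-1/2}\le\eps^{2q}$. The criterion at $\nu^\circ$ is $O(\eta_2+\eta_3)$, and so
\[
\max_{r\le2q}\|\Theta^{\otimes r}(M_r(\nu^*)-M_r(\nu^\circ))\|_F\lesssim\eta_2+\eta_3 .
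\]
There are at most $q^2$ differences $x$ between an atom of $\nu^*$ and one of $\nu^\circ$. By a union bound, a uniformly random unit vector $\theta$ satisfies $|\theta^\top\Theta x|\gtrsim\|\Theta x\|_F\gtrsim|x|_1$ for all of them with positive probability. Fix such a $\theta$ and apply the cited proposition to the rescaled images of the two measures under $\theta^\top\Theta$. This gives $W(\nu^*,\nu^\circ)\lesssim(\eta_2+\eta_3)^{1/(2q-1)}$, which has expectation $O(\eps)$ by Jensen's inequality. Taking positive parts cannot increase the distance to $\nu$.
\end{proof}

\paragraph{A further probe gains little.}
\begin{lemma}\label{lem:gain}
In the computation of $Z_t(A)=(Y,h)$, where $Y=Y_t(A-S)$, put $\Gamma_t=\En(Y)-\En(Z_t(A))\ge0$. Then $T^{-1}\sum_{t=1}^T\E\Gamma_t\lesssim\eps$.
\end{lemma}
\begin{proof}
First consider the merging step that computes $Y_t(A)$ from $Z=Z_{t-1}(A-S)$, in its Poisson version. Let $m(z)$ be the proportion of nodes with label $z$, so that $\E|\hat m-m|_1\le\sqrt{L/b}\lesssim\eps$. Regard $w_k^Z$ and $\hat w_r$ as functions of either nodes or labels, with $w_k^Z(z)=0$ for empty cells. Truncation at $\omega^2$ only moves a number closer to $w_k^Z(z)$. Therefore
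\begin{align*}
\|w_k^Z-\hat w_r\|_1
&\le\eps+\omega^2|\hat m-m|_1+\sum_z|\hat m(z)w_k^Z(z)-\hat\lambda_r(z)|\\
&\le\eps+2\omega^2|\hat m-m|_1+\|w_k-x_k\|_1+|\lambda_k-\hat\lambda_r|_1 .
\end{align*}
The labeling $Z$ refines $Y_t(A)$, and $\hat w_r$ is constant on the cells of $Y_t(A)$. So for every $r$,
\[
\|w_k^Z-w_k^{Y_t(A)}\|_2^2\le\|w_k^Z-\hat w_r\|_2^2\le\omega^2\|w_k^Z-\hat w_r\|_1 .
\]
Average over $(k,r)$ under an optimal coupling of $\nu$ and $\hat\nu$. By \eqref{eq:pyth} and Lemmas~\ref{lem:po} and~\ref{lem:fit}, followed by Lemma~\ref{lem:tv},
\[
\E\,\En(Y_t(A))\le\E\,\En(Z_{t-1}(A-S))+O(\eps)\le\E\,\En(Z_{t-1}(A))+O(\eps).
\]
Lemma~\ref{lem:tv} also gives $\E\,\En(Y_t(A-S))\le\E\,\En(Y_t(A))+O(\eps)$. Hence, uniformly in $t$,
\[
\E\Gamma_t\le\E\,\En(Z_{t-1}(A))-\E\,\En(Z_t(A))+O(\eps).
\]
The sum over $t$ telescopes, and $\omega^4/T\lesssim\eps$.
\end{proof}

\paragraph{The labeling accounts for what the algorithm knows.}
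For a labeling $Y$, let $N(\Xi)$ be the vector of label counts of a multiset $\Xi$, and let $\I_z$ be the indicator of cell $z$.

\begin{lemma}\label{lem:interp}
Let $x:[n]\to[0,2\omega^3]$, and let $F$ and $\phi$ be functions bounded by one in absolute value. With $R(\Xi)=F(\Xi)\phi(N(\Xi))$,
\[
\big|\E_{\Po(x)}R-\E_{\Po(x^Y)}R\big|\lesssim\big(\E_{\Po(1)}\kappa^2\big)^{1/2},\qquad
\kappa(\Xi)=\sum_z\big|\langle\I_zF(\Xi+\cdot),\,x-x^Y\rangle\big| .
\]
\end{lemma}
\begin{proof}
Put $y_s=x^Y+s(x-x^Y)$ for $s\in[0,1]$. Differentiating the Poisson probabilities gives
\[
\frac{d}{ds}\E_{\Po(y_s)}R=\E_{\Po(y_s)}\big\langle R(\Xi+\cdot)-R(\Xi),\,x-x^Y\big\rangle .
\]
The term $R(\Xi)$ drops out, because $x-x^Y$ has mean zero. The factor $\phi(N(\Xi+j))$ depends on $j$ only through its cell. So the derivative is at most $\E_{\Po(y_s)}\kappa$ in absolute value. The density of $\Po(y_s)$ with respect to $\Po(1)$ has second moment $\exp(\|y_s-1\|_2^2)\lesssim1$. Apply the Cauchy--Schwarz inequality and integrate over $s$.
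\end{proof}

We now analyse the testing step, applying Lemma~\ref{lem:po} with the labeling $Y=Y_\tau(A-S)$. Define the $K\times J$ matrices
\[
C^S=\frac1b\sum_{i\in S_0}e_{g_i}e_{\hat g_i}^\top,\qquad C^\beta=\frac1b\sum_{i\in S_0}\beta(N_i)e_{\hat g_i}^\top .
\]

\begin{lemma}\label{lem:res}
In the Poisson version of the testing step, $\E\|C^S-C^\beta\|_F^2\lesssim\sqrt\eps$.
\end{lemma}
\begin{proof}
Fix $\tau=t$ and put $\xi_i=e_{g_i}-\beta(N_i)$. The order of the nodes in $S$ plays no role in $Y$, $\beta$ or $\hat g$. Expanding the square therefore gives
\begin{equation}\label{eq:sq}
\E\|C^S-C^\beta\|_F^2\le\frac2b+\big|\E[\I\{\hat g_u=\hat g_v\}\,\xi_u^\top\xi_v]\big| .
\end{equation}
Let $\mathcal G$ be generated by $\mathcal F$ and the triples $(g_i,\psi_i,\Xi_i)$, $i\in S\setminus\{u\}$. Both $A-\{u\}$ and $\xi_v$ are $\mathcal G$-measurable. Let $F(\Xi)$ be the probability, over the randomness of $f$, that a run on $A[u\to\Xi]$ gives $u$ and $v$ the same label. The function $F$ is $\mathcal G$-measurable, and
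\begin{equation}\label{eq:cond}
\E[\I\{\hat g_u=\hat g_v\}\xi_{uk}\mid\mathcal G]
=\sum_l\pi_l\,\E_\psi\E_{\Po(\psi x_l)}\big[F(\Xi)\big(\I\{l=k\}-\beta_k(N(\Xi))\big)\big],
\end{equation}
where $\psi$ has the law of $\psi_1$.

The right side vanishes if each $x_l$ is replaced by $x_l^Y$. Indeed, the replacement preserves the joint law of $(l,N(\Xi))$. After it, the points of $\Xi$ are, given $N(\Xi)$, uniform within their cells and independent of $(l,\psi)$. The claim then follows from \eqref{eq:beta}.

To bound the effect of the replacement, perform one further probe $h$ on $A$, with the same $u,v$ and a fresh $\Xi\sim\Po(1)$. This probe is used only in the proof. The labeling $Z=(Y,h)$ is the Poisson version of $Z_t(A)$, and $\E[h(j)\mid\mathcal G,\Xi]=F(\Xi+j)$. Each function $\I_zh$ is constant on the cells of $Z$, so
\[
\sum_z|\langle\I_zh,x_l-x_l^Y\rangle|=\sum_z|\langle\I_zh,x_l^Z-x_l^Y\rangle|\le\|x_l^Z-x_l^Y\|_1 .
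\]
Apply Lemma~\ref{lem:interp} with $x=\psi x_l$, and use Jensen's inequality. The absolute value of \eqref{eq:cond} is then at most a constant times
\[
\Big(\E\Big[\sum_l\pi_l\|x_l^Z-x_l^Y\|_1^2\,\Big|\,\mathcal G\Big]\Big)^{1/2}.
\]
We have $\|x_l^Z-x_l^Y\|_1\le\|w_l^Z-w_l^Y\|_2+2\|x_l-w_l\|_1$. By \eqref{eq:pyth} and Lemma~\ref{lem:po}, the last display has expectation $O((\E\Gamma_t+\eps)^{1/2})$. Since $|\xi_{vk}|\le1$, the same bound holds for \eqref{eq:sq}. Average over $t$ and use Lemma~\ref{lem:gain}.
\end{proof}

\paragraph{Completion of the proof.}
For nonnegative matrices of the same shape and total sum one,
\begin{equation}\label{eq:dist}
\dist(C,C')\le3|C-C'|_1 .
\end{equation}
To see this, match mass $\min(C_{k+},C'_{k+})$ between the two $k$th rows. This costs at most twice the $|\cdot|_1$ distance between those rows. The unmatched mass is at most $\frac12|C-C'|_1$ and is moved a distance at most $2$.

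The set $S_0$ is a uniform sample, independent of $(g,\hat g)$, so $\E|C-C^S|_1\le\sqrt{KJ/b}$. It remains to bound $\E\,\dist(C^S,\hat C)$, and we may do so in the Poisson version. By Lemma~\ref{lem:res} and \eqref{eq:dist},
\[
\E\,\dist(C^S,C^\beta)\le3\sqrt{KJ}\,\E\|C^S-C^\beta\|_F\lesssim\sqrt J\,\eps^{1/4}.
\]

Finally we compare $C^\beta$ with $\hat C$. Condition on $\mathcal F$ and the data from $S_1\cup S_2$, and let $(\gamma_{kr})$ be an optimal coupling of $\nu$ and $\hat\nu$. Consider the two laws $\gamma_{kr}p_{\lambda_k}(N)$ and $\gamma_{kr}p_{\hat\lambda_r}(N)$ for the triple $(k,r,N)$. Their $|\cdot|_1$ distance is at most $2W(\nu,\hat\nu)$. Their conditional laws given $N$ are
\[
\sigma_{kr}(N)=\beta_k(N)\gamma_{kr}/\pi_k,\qquad\hat\sigma_{kr}(N)=\hat\beta_r(N)\gamma_{kr}/\hat\pi_r,
\]
where indices with $\hat\pi_r=0$ are omitted. By the triangle inequality, $\E|\sigma(N)-\hat\sigma(N)|_1\le4W(\nu,\hat\nu)$ when $N\sim\sum_k\pi_kp_{\lambda_k}$.

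For $i\in S_0$, the law of $N_i$ has a density with bounded second moment with respect to this mixture. The density is one if $\delta=0$, and is given by averaging the factor in \eqref{eq:psi} if $\delta=1$. By the Cauchy--Schwarz inequality, $\E|\sigma(N_i)-\hat\sigma(N_i)|_1\lesssim W(\nu,\hat\nu)^{1/2}$.

The matrices $b^{-1}\sum_{i\in S_0}\sigma(N_i)e_{\hat g_i}^\top$ and $b^{-1}\sum_{i\in S_0}\hat\sigma(N_i)e_{\hat g_i}^\top$ have rows indexed by $(k,r)$. They arise from $C^\beta$ and $\hat C$ by splitting rows into proportional parts, which does not change $\dist$. So \eqref{eq:dist} and Lemma~\ref{lem:fit} give $\E\,\dist(C^\beta,\hat C)\lesssim\sqrt\eps$. Adding the three bounds proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $m=2q-3$ and $\eta=c\,n^{-1/(2m)}$, where $c\le1/m$ is a small constant. For $s\in\{0,1\}$, let $\rho_s$ give mass $\binom mj2^{1-m}$ to $1+j\eta$ for each $0\le j\le m$ of parity $s$. Each measure has $q-1$ atoms. Their first $m-1$ moments agree, because an $m$th finite difference annihilates polynomials of lower degree.

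Model $s$ has a community $0$ of probability $1/2$, and a community of probability $\rho_s(x)/2$ for each atom $x$. Set $B_{0x}=B_{x0}=x\le2$, and let all other entries of $B$ vanish.

Reveal the set of nodes in community $0$, which has the same law in both models, and let $n_0$ be its size. The neighbourhoods of the remaining nodes, if any, are then i.i.d. Let $\ell_x$ be the density of Bernoulli$(x/n)^{\otimes n_0}$ with respect to Bernoulli$(1/n)^{\otimes n_0}$. For $x,y\in[1,2]$ and $n_0\le n-1$,
\[
\ell_x\ge\tfrac14,\qquad\E\,\ell_x\ell_y=\Big(1+\frac{(x-1)(y-1)}{n-1}\Big)^{n_0}.
\]
Expanding the power, the $\chi^2$ divergence between the two laws of one neighbourhood is at most
\[
4\sum_{r\ge m}\frac1{r!}\Big(\int(x-1)^r\,d(\rho_0-\rho_1)\Big)^2\lesssim\eta^{2m}.
\]
For small $c$, the two laws of $A$ are therefore within total variation distance $1/2$.

A node of community $k$ is isolated with probability $e^{-(B\pi)_k}+O(1/n)$, and the indicators counted by each entry of $C$ have pairwise covariances $O(1/n)$. Thus, in model $s$, $\E|C-C_s|_1\lesssim n^{-1/2}$ for a deterministic matrix $C_s$ whose normalized row for community $x$ is $(e^{-x/2},1-e^{-x/2})$. The rows of $C_0$ and $C_1$ for community $0$ agree. Since $W$ depends only on the difference of its arguments, these rows cancel. The remaining rows carry mass $1/2$, and those of $C_0$ are at distance $\gtrsim\eta$ from those of $C_1$. Hence $\dist(C_0,C_1)\gtrsim\eta$.

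Le Cam's two-point bound gives $\max_s\E_s\dist(\check C,C_s)\gtrsim\eta$. As $n^{-1/2}=o(\eta)$, the result follows from \eqref{eq:dist}. \qed

\subsection{Proof of Theorem~\ref{thm:K}}
Put $\zeta=\eps^{1/8}$. By Theorem~\ref{thm:main} and Markov's inequality, $\dist(\hat C,C)\le\zeta/2$ with the stated probability. We work on this event.

(a) Assign each normalized row $\hat c_r$ to a nearest $c_k$, and merge the rows with the same assignment. The weighted mean distance from the $\hat c_r$ to their assigned rows is at most $\zeta/2$. By convexity, the same holds for the merged rows. So the merged matrix is within $\zeta$ of $\hat C$, and it has at most $K$ rows.

(b) We have $\dist(\tilde C,C)\le3\zeta/2<\alpha\Delta/2$. Each of the $K$ disjoint open balls of radius $\Delta/2$ around the $c_k$ must therefore contain an atom of $\mu_{\tilde C}$. By (a), $\hat K=K$ and each ball contains exactly one atom. Order the rows accordingly. In an optimal coupling, mass moved between different indices travels at least $\Delta/2$, so this mass is at most $3\zeta/\Delta$. It follows that $|\tilde C-C|_1\le3\zeta/2+6\zeta/\Delta\le9\zeta/\Delta$. \qed

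\subsection{Proofs of Theorems~\ref{thm:tune} and~\ref{thm:univ}}
For Theorem~\ref{thm:tune}, Theorem~\ref{thm:main} gives $\E\max_j\dist(\hat C^{(j)},C^{(j)})\lesssim M\sqrt J\eps^{1/4}\to0$. The score $\MI$ is a continuous function of $\mu_C$ on the compact space of probability measures on the simplex, so it is uniformly continuous. Thus all $M$ scores are estimated with maximal error $o_p(1)$, and the selected candidate loses at most twice this error.

For the second rule, use one run of the pilot on $A$ in all the pairs. The quantity $\alpha\Delta$ for $(f_j,f_0)$ is at least that for $f_0$, since summing columns contracts $|\cdot|_1$. By Theorem~\ref{thm:K}(b) and a union bound, all the $C^{(j)}$ are estimated with maximal $|\cdot|_1$ error $o_p(1)$, up to row order. The score $\Acc$ is 1-Lipschitz in $|\cdot|_1$ and does not depend on row order, so the same conclusion follows.

For Theorem~\ref{thm:univ}, take $\eps=1/\log n$ and $M=\lfloor\log\log n\rfloor$ for large $n$. Let $f_j$ be the $j$th randomized program in a fixed enumeration, stopped after $n^a$ steps, with any missing or invalid output replaced by a constant labeling. Return the labeling chosen by the first rule of Section~\ref{sec:tune}, and let $K^*$ be the largest of the $M$ estimates $\hat K$. The running time follows from Section~\ref{sec:comp}. Every fixed program is on the list for all large $n$. Part (a) now follows from Theorem~\ref{thm:tune} and the bound $\MI\le\log J$. Part (b) follows from Theorem~\ref{thm:K} and a union bound, since $M\eps^{1/8}\to0$. \qed

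\end{document}
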